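\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of homogenization for the one dimensional heat equation with a large time dependent random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pardoux and Piatnitski determined the limit of a one dimensional heat equation with a large, rapidly oscillating random potential in three scaling regimes. The limit is deterministic in one of them and random in the other two. We give one short proof for all three. It rests on a differential identity for the Laplace transform of the Feynman--Kac exponent, which reduces the problem to the computation of a covariance. No regularity of the potential is needed, and an integrable $\phi$--mixing coefficient in a single variable is enough.
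\end{abstract}

\section{Introduction}

This note concerns the behaviour, for small $\eps$, of the Cauchy problem
\begin{equation}\label{pde}
\left\{
\begin{aligned}
\frac{\partial u^\eps}{\partial t}&=\frac12\frac{\partial^2u^\eps}{\partial x^2}
+\eps^{-\gamma}c\Big(\frac t{\eps^\alpha},\frac x{\eps^\beta}\Big)u^\eps,\quad t>0,\ x\in\R,\\
u^\eps(0,\cdot)&=g\in L^2(\R).
\end{aligned}
\right.
\end{equation}
The potential $c$ is a jointly measurable, stationary, centered random field on a probability space $(\Ss,\A,P)$, and $|c|\le K$ for some constant $K$. Expectation under $P$ is written $E$. The correlation function $\Phi$, given by
\[
\Phi(s-r,y-z)=E[c(s,y)c(r,z)],
\]
is supposed integrable on $\R^2$. The exponents satisfy $\alpha,\beta\ge0$ and $\gamma=(\frac\alpha4+\frac\beta2)\vee\frac\alpha2$.

Under mixing and regularity conditions, Pardoux and Piatnitski \cite{PP} found the limit of $u^\eps(t,x)$, for each $(t,x)$, in three regimes.
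\begin{itemize}
\item If $\alpha=0<\beta$, there is convergence in law, and the limit is driven by a Gaussian noise which is white in space.
\item If $0<2\beta\le\alpha$, there is convergence in $L^2(P)$, and the limit solves a heat equation with a constant potential.
\item If $\beta=0<\alpha$, there is convergence in law, and the limit is driven by a Gaussian noise which is white in time.
\end{itemize}
Each regime has its own method in \cite{PP}. The first uses a functional central limit theorem, It\^o's formula and weighted bounds on the integrated potential. The second uses two block decompositions and estimates of higher moments. The third needs in addition another functional central limit theorem.

We prove the three statements (Theorems \ref{th-space}, \ref{th-det} and \ref{th-time}) without these tools. Once the Brownian path is frozen, the exponent in the Feynman--Kac formula is the integral of a bounded mixing process. The integration variable is time if $\alpha>0$. If $\alpha=0$ it is space, and the integrand is bounded by a multiple of the local time. Differentiating the Laplace transform in the upper limit of integration shows that this transform is both bounded and asymptotically Gaussian (Lemma \ref{key}). In each regime it then remains to find the limit of a covariance.

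The argument also needs less. It does without the $C^2$ regularity in time assumed in \cite{PP} for $\alpha=0$, which Remark 4.1 there suspects to be too strong. It does without the H\"older regularity in space assumed for $\beta=0$. The mixing conditions are weaker in all three regimes.

Time independent potentials were studied in \cite{IPP}. The range $0<\alpha<2\beta$, which is not part of the result of \cite{PP} and is not considered here, was settled by analytic methods in \cite{HPP}. Gu and Bal \cite{GB} treat imaginary potentials in dimension $d\ge3$, for which no exponential estimate is required. For fast oscillations in time they too freeze the path, and then use blocks.

Several of our ingredients have precedents. The truncation in Section \ref{s-crit}, the second moment argument in Section \ref{s-det} and the definitions of the limiting exponents come from \cite{PP}. Proposition \ref{crit} is a special case of known results on integral functionals \cite{CK}. Freezing the path and summing over sites is the approach of Kesten and Spitzer \cite{KS} to random walks in random scenery. Bounds of the type \eqref{key1} are known for mixing sequences \cite{Rio,De}, and substituting a random linear equation into itself before averaging is a classical device \cite{Kh,BF}. We prove what we use of all this.

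Section \ref{s-fk} sets up the Feynman--Kac representation, and Section \ref{s-crit} gives a criterion for convergence in law. The main estimate is in Section \ref{s-key}. Section \ref{s-space} deals with $\alpha=0$, and Section \ref{s-time} with $\alpha>0$.

\section{The Feynman--Kac representation}\label{s-fk}

Fix $t>0$ and $x\in\R$. After replacing $\eps$ by a power of $\eps$, we may assume that
\[
\text{either}\quad \alpha=0,\ \beta=1,\qquad\text{or}\quad\alpha=1,\ 0\le\beta\le\tfrac12 .
\]
In both cases $\gamma=1/2$. Let $B$ be a standard Brownian motion on a second probability space $(\Omega,\F,\P)$, with expectation $\E$. Put $X_s=x+B_{t-s}$ for $0\le s\le t$, and $G=g(x+B_t)$. Then $G\in L^2(\P)$, because $B_t$ has a bounded density, and the solution of \eqref{pde} is
\begin{equation}\label{fk}
u^\eps(t,x)=\E\big[Ge^{Y^\eps}\big],\qquad
Y^\eps=\frac1{\sqrt\eps}\int_0^tc\Big(\frac s{\eps^\alpha},\frac{X_s}{\eps^\beta}\Big)ds .
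\end{equation}
For each $\omega\in\Omega$ we regard $Y^\eps(\omega)$ as a random variable on $(\Ss,\A,P)$, and we set
\[
Q^\eps(\omega,\omega')=E[Y^\eps(\omega)Y^\eps(\omega')].
\]
A prime, as in $X'$, means evaluation at $\omega'$.

The process $X-X_0$ is a standard Brownian motion on $[0,t]$. We use the following facts about the local time $L(s,y)$ of $X$, see \cite[Chapter VI]{RY}. Outside a null set, which we remove from $\Omega$, $L$ is jointly continuous, nondecreasing in $s$, compactly supported in $y$, and
\begin{equation}\label{occ}
\int_0^tf(s,X_s)\,ds=\int_\R\int_0^tf(s,y)\,L(ds,y)\,dy
\end{equation}
for all bounded Borel $f$. Moreover, the local time at level $0$ and time $s$ of a standard Brownian motion has the law of $|B_s|$.

\begin{lemma}\label{l-loc}
For every $\lambda>0$, $\E\exp\big(\lambda\int_\R L(t,y)^2dy\big)<\infty$.
\end{lemma}

\begin{proof}
We have $L(t,y)^2=2\int_0^t[L(t,y)-L(s,y)]L(ds,y)$, so by \eqref{occ}
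\[
\int_\R L(t,y)^2dy=2\int_0^t[L(t,X_s)-L(s,X_s)]\,ds .
\]
The last integrand is the local time at level $0$ and time $t-s$ of $X_{s+\cdot}-X_s$. It therefore has the law of $|B_{t-s}|$. Jensen's inequality for the measure $ds/t$ bounds the expectation in the statement by $\E\exp(2\lambda t|B_t|)$.
\end{proof}

\begin{lemma}\label{l-phi}
The function $\Phi$ is continuous and vanishes at infinity.
\end{lemma}

\begin{proof}
For $k\in\R^2$ with $|k|<1$,
\[
2(\Phi(0)-\Phi(k))=E\int_{[1,2]^2}|c(p+k)-c(p)|^2dp .
\]
This tends to $0$ with $k$, by continuity of translations in $L^2$ and bounded convergence. The Cauchy--Schwarz inequality gives $|\Phi(p+k)-\Phi(p)|^2\le2\Phi(0)(\Phi(0)-\Phi(k))$. So $\Phi$ is uniformly continuous and, being integrable, vanishes at infinity.
\end{proof}

\begin{remark}
In \cite{PP} the exponent is written with $x+B_s$ in place of $X_s$. All our arguments apply unchanged to that choice. The limits have the same law for both choices: by Proposition \ref{crit} this law is determined by $G$ and the covariance \eqref{Qspace} or \eqref{Qtime}, and these covariances are invariant under time reversal.
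\end{remark}

\section{Convergence in law of partial expectations}\label{s-crit}

Convergence of finite dimensional distributions, indexed by the Brownian paths, will be enough for our purpose.

\begin{proposition}\label{crit}
Let $Y^\eps$, $\eps\ge0$, be measurable functions on $\Omega\times\Ss$ such that
\begin{itemize}
\item[(i)] $\sup_{\eps>0}\E E\,e^{4Y^\eps}<\infty$;
\item[(ii)] for every $n$ and $\P^{\otimes n}$--almost every $(\omega_1,\dots,\omega_n)$, the vector $(Y^\eps(\omega_j))_{j\le n}$ converges in $P$--law to $(Y^0(\omega_j))_{j\le n}$ as $\eps\to0$.
\end{itemize}
Then $\E[Ge^{Y^\eps}]\to\E[Ge^{Y^0}]$ in $P$--law.
\end{proposition}

\begin{proof}
By Fatou's lemma, the bound in (i) holds also for $\eps=0$. Put $F^\eps=Ge^{Y^\eps}$ and $F^\eps_M=(F^\eps\wedge M)\vee(-M)$. Since $|F^\eps|^{4/3}\le G^2+e^{4Y^\eps}$,
\begin{equation}\label{trunc}
\sup_{\eps\ge0}E\big|\E F^\eps-\E F^\eps_M\big|\le CM^{-1/3}.
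\end{equation}
For fixed $M$ and $n$, (ii) and bounded convergence give
\[
E\big[(\E F_M^\eps)^n\big]=\int_{\Omega^n}E\prod_{j=1}^nF^\eps_M(\omega_j)\,d\P^{\otimes n}
\longrightarrow E\big[(\E F_M^0)^n\big].
\]
The variables $\E F^\eps_M$ take values in $[-M,M]$, so they converge in law to $\E F^0_M$. To conclude, test against a bounded Lipschitz function and let $M\to\infty$, using \eqref{trunc}.
\end{proof}

\section{The Laplace transform of the exponent}\label{s-key}

We need mixing in one variable only. Let $\G_r$ and $\G^r$ be the completed $\sigma$--fields generated by the variables $c(s,y)$ with, respectively,
\[
y\le r\ \text{ and }\ y\ge r\quad\text{if }\alpha=0,\qquad\qquad
s\le r\ \text{ and }\ s\ge r\quad\text{if }\alpha>0 .
\]
Define the nonincreasing function
\[
\phi(h)=\sup\big\{|P(A_2|A_1)-P(A_2)|:\ r\in\R,\ A_1\in\G_r,\ P(A_1)>0,\ A_2\in\G^{r+h}\big\}.
\]
From now on we assume that
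\begin{equation}
\kappa:=2\int_0^\infty\phi(h)\,dh<\infty. \tag{H}
\end{equation}

If $U$ is integrable and $\G_r$--measurable, and $V$ is bounded and $\G^{r+h}$--measurable, then
\begin{equation}\label{cov}
|E[UV]-EU\,EV|\le2\phi(h)\,\|V\|_\infty\,E|U| .
\end{equation}
Indeed, $|E[V|A_1]-EV|\le2\phi(h)\|V\|_\infty$ for every $A_1\in\G_r$ of positive probability, so $E[V|\G_r]-EV$ obeys the same bound almost surely. In particular
\begin{equation}\label{dom}
|\Phi(s,y)|\le2K^2\phi(|y|)\ \text{ if }\alpha=0,\qquad
|\Phi(s,y)|\le2K^2\phi(|s|)\ \text{ if }\alpha>0 .
\end{equation}
We shall also use that the integral of a bounded, jointly measurable family of $\G$--measurable variables against a finite measure is $\G$--measurable when $\G$ is complete. (By Fubini's theorem it equals its conditional expectation.)

\begin{lemma}\label{key}
Let $a:\R\to\R_+$ be a bounded Borel function with compact support. For each $\eps>0$, let $(\xi^\eps_r)_{r\in\R}$ be a jointly measurable centered process such that $|\xi^\eps_r|\le a(r)$ and $\xi^\eps_r$ is $\G_{r/\eps}\cap\G^{r/\eps}$--measurable. Then $Z^\eps=\eps^{-1/2}\int_\R\xi^\eps_r\,dr$ satisfies
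\begin{gather}
Ee^{Z^\eps}\le M:=\exp\big(\kappa\|a\|_2^2\big),\label{key1}\\
Ee^{Z^\eps}=(1+o(1))\exp\big(\tfrac12E[(Z^\eps)^2]\big)\quad\text{as }\eps\to0.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
We drop the superscript $\eps$ and put
\[
S_r=\frac1{\sqrt\eps}\int_{-\infty}^r\xi_s\,ds,\qquad m(r)=Ee^{S_r},\qquad v(r)=\tfrac12E[S_r^2].
\]
The functions $m$ and $v$ are Lipschitz, and equal $1$ and $0$ to the left of the support of $a$. For almost every $r$, $m'(r)=\eps^{-1/2}E[\xi_re^{S_r}]$ and $v'(r)=\eps^{-1/2}E[\xi_rS_r]$. Insert $e^{S_r}=1+\eps^{-1/2}\int_{-\infty}^r\xi_se^{S_s}ds$ and use $E\xi_r=0$. With the notation $s=r-\eps h$, kept until the end of the proof, we get
\begin{equation}\label{ode}
m'(r)=\int_0^\infty E\big[\xi_r\xi_se^{S_s}\big]dh,\qquad
v'(r)=\int_0^\infty E[\xi_r\xi_s]\,dh .
\end{equation}
Since $\xi_r$ is centered, \eqref{cov} with $V=\xi_r$ yields
\begin{equation}\label{two}
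\big|E\big[\xi_r\xi_se^{S_s}\big]\big|\le2\phi(h)a(r)a(s)m(s),\qquad
|E[\xi_r\xi_s]|\le2\phi(h)a(r)a(s).
\end{equation}
Hence $m^*(r)=\sup_{q\le r}m(q)$ satisfies
\[
m^*(r)\le1+\int_{-\infty}^rb(q)m^*(q)\,dq,\qquad
b(q)=2a(q)\int_0^\infty\phi(h)a(q-\eps h)\,dh .
\]
By the Cauchy--Schwarz inequality, $\int_\R b\le\kappa\|a\|_2^2$. Gronwall's lemma gives $m\le M$ on $\R$, which proves \eqref{key1}.

Next, $(me^{-v})'=e^{-v}(m'-v'm)$ and $v\ge0$. So \eqref{ode} implies
\[
\big|m(\infty)e^{-v(\infty)}-1\big|\le\int_\R\int_0^\infty|D(r,h)|\,dh\,dr,\qquad
D(r,h)=E\big[\xi_r\xi_s\big(e^{S_s}-m(r)\big)\big].
\]
By \eqref{two}, $|D(r,h)|\le4M\|a\|_\infty a(r)\phi(h)$, which is integrable and independent of $\eps$. It remains to check that $D(r,h)\to0$ for fixed $r$ and $h$.

Let $q=s-\eps^{3/4}$. Both $S_s$ and $S_r$ are within $\delta=\|a\|_\infty(\eps^{1/4}+\eps^{1/2}h)$ of $S_q$. Replacing $e^{S_s}-m(r)$ by $e^{S_q}-m(q)$ therefore changes $D$ by at most $2\|a\|_\infty^2M(e^\delta-1)$. What is left is the covariance of $U=e^{S_q}$, which is $\G_{q/\eps}$--measurable, and $V=\xi_r\xi_s$, which is $\G^{s/\eps}$--measurable. By \eqref{cov},
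\[
|D(r,h)|\le2\|a\|_\infty^2M\big(e^\delta-1+\phi(\eps^{-1/4})\big)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{laplace}
We have $\sup_{\eps>0}\E E\,e^{4Y^\eps}<\infty$. For all $\omega_1,\dots,\omega_n\in\Omega$ and $\lambda_1,\dots,\lambda_n\in\R$,
\begin{equation}\label{gauss}
E\exp\Big(\sum_j\lambda_jY^\eps(\omega_j)\Big)
=(1+o(1))\exp\Big(\frac12\sum_{j,k}\lambda_j\lambda_kQ^\eps(\omega_j,\omega_k)\Big)
\end{equation}
as $\eps\to0$. If $\alpha>0$, the left hand side is at most $\exp\big(\kappa K^2t(\sum_j|\lambda_j|)^2\big)$.
\end{proposition}

\begin{proof}
For fixed $\omega$ we have $Y^\eps(\omega)=\eps^{-1/2}\int_\R\xi^\eps_r\,dr$, where
\begin{align*}
\xi^\eps_r&=\mathbf 1_{[0,t]}(r)\,c(r/\eps,X_r/\eps^\beta),& a(r)&=K\mathbf 1_{[0,t]}(r)&&\text{if }\alpha=1,\\
\xi^\eps_r&=\int_0^tc(s,r/\eps)\,L(ds,r),& a(r)&=KL(t,r)&&\text{if }\alpha=0.
\end{align*}
The second line is \eqref{occ}. These pairs satisfy the hypotheses of Lemma \ref{key}, and so do the pairs $(\sum_j\lambda_j\xi^\eps(\omega_j),\sum_j|\lambda_j|a(\omega_j))$. Thus \eqref{gauss} follows from \eqref{key2}, and the bounds for $\alpha>0$ from \eqref{key1}. If $\alpha=0$, \eqref{key1} gives
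\[
Ee^{4Y^\eps}\le\exp\Big(16\kappa K^2\int_\R L(t,y)^2dy\Big),
\]
which is $\P$--integrable by Lemma \ref{l-loc}.
\end{proof}

In the two regimes with a random limit, the limiting exponent is defined by approximation. The next statement constructs it and proves the convergence at the same time.

\begin{corollary}\label{random}
Let $Y_n$ be measurable functions on $\Omega\times\Ss$ such that $\{Y_n(\omega):n\ge1,\ \omega\in\Omega\}$ is a centered Gaussian family under $P$. Suppose that for all $\omega,\omega'\in\Omega$ the limits
\begin{equation}\label{match}
\lim_{\eps\to0}Q^\eps(\omega,\omega')=\lim_{n,m\to\infty}E[Y_n(\omega)Y_m(\omega')]=:Q(\omega,\omega')
\end{equation}
exist, are finite and are equal. Then $Y_n$ converges in $\P\otimes P$--probability to some $Y$, and $u^\eps(t,x)\to\E[Ge^Y]$ in $P$--law.
\end{corollary}

\begin{proof}
By \eqref{match}, $Y_n(\omega)$ is a Cauchy sequence in $L^2(P)$ for every $\omega$. So $Y_n$ is Cauchy in $\P\otimes P$--probability and has a measurable limit $Y$. Passing to an almost surely convergent subsequence, we see that $Y(\omega)$ is the $L^2(P)$ limit of $Y_n(\omega)$ for almost every $\omega$. For such paths, $(Y(\omega_j))_j$ is a centered Gaussian vector with covariance $Q(\omega_j,\omega_k)$.

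By \eqref{gauss} and \eqref{match}, the Laplace transform of $(Y^\eps(\omega_j))_j$ converges everywhere to that of $(Y(\omega_j))_j$, and this implies convergence in law. Hence Proposition \ref{crit} applies with $Y^0=Y$.
\end{proof}

\section{The case $\alpha=0<\beta$}\label{s-space}

Here (H) is mixing in the space variable. It follows from the condition $\int_0^\infty\phi^{1/2}<\infty$ of \cite{PP}, since $\phi\le1$.

By \eqref{dom} and Lemma \ref{l-phi}, $\Psi(s)=\int_\R\Phi(s,y)\,dy$ is bounded and continuous, and it is even. Let $W$ be a centered Gaussian field with
\[
E[W(s,y)W(r,z)]=\Psi(s-r)\,(|y|\wedge|z|)\,\mathbf 1_{\{yz>0\}} .
\]
The right hand side is a covariance, being the limit of that of $\eps^{-1/2}\int_0^yc(s,w/\eps)\,dw$. It is continuous, so we may take $W$ jointly measurable.

Let $\rho$ be a smooth, compactly supported probability density, $\rho_n(y)=n\rho(ny)$ and $W_n(s,\cdot)=W(s,\cdot)*\rho_n$. As in \cite{PP}, the integral $\int_0^t\int_\R L(ds,y)W(s,dy)$ is defined as the limit of
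\[
Y_n=\int_\R\int_0^t\frac{\partial W_n}{\partial y}(s,y)\,L(ds,y)\,dy=\int_0^t\frac{\partial W_n}{\partial y}(s,X_s)\,ds .
\]

\begin{proposition}\label{p-space}
Condition \eqref{match} holds with
\begin{equation}\label{Qspace}
Q(\omega,\omega')=\int_\R\int_0^t\int_0^t\Psi(s-r)\,L(ds,y)\,L'(dr,y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
For a bounded continuous function $f$, put
\[
I_f(z)=\int_\R\int_0^t\int_0^tf(s-r)\,L(ds,y+z)\,L'(dr,y)\,dy .
\]
The integrand of the $dy$ integral is at most $\|f\|_\infty L'(t,y)\sup_wL(t,w)$ in absolute value. It is continuous in $z$, because the joint continuity of $L$ makes $z\mapsto L(ds,y+z)$ weakly continuous. Hence $I_f$ is continuous and $|I_f|\le t\|f\|_\infty\sup_wL(t,w)$. Applying \eqref{occ} to both paths,
\[
Q^\eps(\omega,\omega')=\frac1\eps\int_0^t\int_0^t\Phi\Big(s-r,\frac{X_s-X'_r}\eps\Big)ds\,dr
=\int_\R I_{\Phi(\cdot,z)}(\eps z)\,dz .
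\]
By \eqref{dom} and dominated convergence, this tends to $\int_\R I_{\Phi(\cdot,z)}(0)\,dz=I_\Psi(0)$, which is \eqref{Qspace}.

In the space variable, $W$ has the covariance of a two--sided Brownian motion. So the covariance of $\partial_yW_n(s,y)$ and $\partial_yW_m(r,z)$ is $\Psi(s-r)k_{nm}(y-z)$, where $k_{nm}(y)=\int_\R\rho_n(y+w)\rho_m(w)\,dw$. Using \eqref{occ} again,
\[
E[Y_n(\omega)Y_m(\omega')]=\int_\R k_{nm}(z)I_\Psi(z)\,dz .
\]
The $k_{nm}$ are probability densities whose supports shrink to $\{0\}$, so the limit is again $I_\Psi(0)$.
\end{proof}

Corollary \ref{random} now gives the following result, which contains Theorem 4.10 of \cite{PP}.

\begin{theorem}\label{th-space}
Let $\alpha=0<\beta$ and assume {\rm(H)}. For all $t>0$ and $x\in\R$, as $\eps\to0$,
\[
u^\eps(t,x)\to\E\Big[g(x+B_t)\exp\Big(\int_0^t\int_\R L(ds,y)W(s,dy)\Big)\Big]\quad\text{in $P$--law.}
\]
\end{theorem}

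This is the Feynman--Kac formula which \cite{PP} associates with the equation $\partial_tu=\frac12\partial_x^2u+u\circ W(t,dx)$.

\section{The case $0\le2\beta\le\alpha$, $\alpha>0$}\label{s-time}

Here (H) is mixing in the time variable. In \cite{PP} the uniform mixing coefficient between arbitrary subsets of the plane at distance $h$ is assumed to be $O(h^{-2-\delta})$ for some $\delta>0$, or smaller. That coefficient dominates $\phi(h)$, so (H) follows.

Recall that we have reduced to $\alpha=1$ and $0\le\beta\le1/2$. The change of variables $s=r+\eps h$ gives
\begin{equation}\label{J}
\begin{gathered}
Q^\eps(\omega,\omega')=\int_\R J^\eps_h(\omega,\omega')\,dh,\\
J^\eps_h(\omega,\omega')=\int_0^t\Phi\Big(h,\frac{X_{r+\eps h}-X'_r}{\eps^\beta}\Big)\mathbf 1_{\{0\le r+\eps h\le t\}}\,dr .
\end{gathered}
\end{equation}
By \eqref{dom}, $|J^\eps_h|\le2K^2t\,\phi(|h|)$. It is therefore enough to pass to the limit for fixed $h$.

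\subsection{The case $\beta>0$}\label{s-det}

Define
\[
\Sigma=\int_0^\infty\Phi(h,0)\,dh\ \text{ if }2\beta<\alpha,\qquad
\Sigma=\int_0^\infty\E\Phi(h,B_h)\,dh\ \text{ if }2\beta=\alpha .
\]

\begin{proposition}\label{p-det}
As $\eps\to0$, $Q^\eps(\omega,\omega')\to0$ in $L^1(\P\otimes\P)$ and $Q^\eps(\omega,\omega)\to2t\Sigma$ in $L^1(\P)$.
\end{proposition}

\begin{proof}
For two independent paths and $0<r<t$, we have $X_r\ne X'_r$ almost surely. The second argument of $\Phi$ in \eqref{J} then tends to infinity in absolute value. By Lemma \ref{l-phi} and bounded convergence, $J_h^\eps\to0$ in $L^1(\P\otimes\P)$.

For $\omega'=\omega$, the values of the integrand in \eqref{J} at $r_1$ and $r_2$ are independent when $|r_1-r_2|>\eps|h|$. So the variance of $J_h^\eps(\omega,\omega)$ is at most $2K^4t\eps|h|$. Its mean is
\[
(t-\eps|h|)^+\,\E\Phi\big(h,\eps^{1/2-\beta}B_{|h|}\big),
\]
which tends to $t\Phi(h,0)$ if $\beta<1/2$, and to $t\,\E\Phi(h,B_{|h|})$ if $\beta=1/2$. Both limits are even in $h$, since $\Phi(-h,-y)=\Phi(h,y)$, so their integral over $\R$ is $2t\Sigma$.
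\end{proof}

The next theorem contains Propositions 5.7 and 5.9 and Corollary 5.8 of \cite{PP}.

\begin{theorem}\label{th-det}
Let $0<2\beta\le\alpha$ and assume {\rm(H)}. For all $t>0$ and $x\in\R$, as $\eps\to0$,
\[
u^\eps(t,x)\to u(t,x):=e^{t\Sigma}\,\E g(x+B_t)\quad\text{in }L^2(P).
\]
The limit solves $\partial_tu=\frac12\partial_x^2u+\Sigma u$ with $u(0,\cdot)=g$.
\end{theorem}

\begin{proof}
By Propositions \ref{laplace} and \ref{p-det}, the quantities $Ee^{Y^\eps(\omega)}$ and $Ee^{Y^\eps(\omega)+Y^\eps(\omega')}$ are bounded by a constant and converge in probability to $e^{t\Sigma}$ and $e^{2t\Sigma}$. By dominated convergence,
\begin{align*}
Eu^\eps(t,x)&=\E\big[G\,Ee^{Y^\eps}\big]\to u(t,x),\\
E\big[u^\eps(t,x)^2\big]&=\int_{\Omega^2}G(\omega)G(\omega')\,Ee^{Y^\eps(\omega)+Y^\eps(\omega')}\,d\P^{\otimes2}\to u(t,x)^2 .
\end{align*}
Hence $E|u^\eps(t,x)-u(t,x)|^2\to0$.
\end{proof}

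\subsection{The case $\beta=0$}

By \eqref{dom} and Lemma \ref{l-phi}, $R(y)=\int_\R\Phi(h,y)\,dh$ is bounded and continuous. Let $W$ now be a jointly measurable centered Gaussian field with
\[
E[W(s,y)W(r,z)]=(s\wedge r)R(y-z).
\]
This is the limit of the covariance of $\eps^{-1/2}\int_0^sc(w/\eps,y)\,dw$. As in \cite{PP}, the integral $\int_0^tW(ds,X_s)$ is defined as the limit of
\[
Y_n=\sum_{k=1}^{\lfloor2^nt\rfloor}\Big[W\big(k2^{-n},X_{k2^{-n}}\big)-W\big((k-1)2^{-n},X_{k2^{-n}}\big)\Big].
\]

\begin{theorem}\label{th-time}
Let $\beta=0<\alpha$ and assume {\rm(H)}. For all $t>0$ and $x\in\R$, as $\eps\to0$,
\[
u^\eps(t,x)\to\E\Big[g(x+B_t)\exp\Big(\int_0^tW(ds,X_s)\Big)\Big]\quad\text{in $P$--law.}
\]
\end{theorem}

\begin{proof}
Since $\Phi$ and the paths are continuous, \eqref{J} shows that $Q^\eps(\omega,\omega')$ converges, for all $\omega,\omega'$, to
\begin{equation}\label{Qtime}
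Q(\omega,\omega')=\int_0^tR(X_r-X'_r)\,dr .
\end{equation}
With $r_n=2^{-n}\lceil2^nr\rceil$ and $t_n=2^{-n}\lfloor2^nt\rfloor$, the covariance of $W$ gives
\[
E[Y_n(\omega)Y_m(\omega')]=\int_0^{t_n\wedge t_m}R(X_{r_n}-X'_{r_m})\,dr ,
\]
which has the same limit. Corollary \ref{random} applies.
\end{proof}

This is the Feynman--Kac formula which \cite{PP} associates with the Stratonovich equation $du=\frac12\partial_x^2u\,dt+u\circ W(dt,x)$.

\begin{remark}
Theorem \ref{th-time} contains Theorem 5.13 of \cite{PP}. The exponent is written there with local times, as a notation for the integral along the path constructed in Proposition 5.12 of that paper. We have used the latter form because the local time expression, read literally as a Wiener integral, has conditional variance at most $t^3R(0)/3$ instead of $tR(0)$.
\end{remark}

\end{document}
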